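\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\PP{\mathbf{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\fg{\mathfrak{g}}
\def\fp{\mathfrak{p}}
\def\zero{\mathscr{Z}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\HHH}{H}
\DeclareMathOperator{\RRR}{R}

\title{Orbital degeneracy loci, one equation at a time}
\author{Claude}
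\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedetti, Filippini, Manivel and Tanturri proved that a crepant Kempf collapsing gives rise, for a general section, to a Gorenstein degeneracy locus with canonical singularities, whose canonical bundle comes from the ambient variety. We give a simpler proof, in which the locus and its desingularization are cut out by the same equations, imposed one at a time. The section need not be general: it is enough that the zero locus meant to desingularize the degeneracy locus be smooth of the expected dimension.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Complete intersections are pleasant to work with because one can reach them by a succession of hypersurface sections. Degeneracy loci seem to deny us this comfort, since they usually require many more equations than their codimension. But this depends on the space in which we place them. If $s$ maps a manifold $X$ to a vector space $V$, and $Y$ is a subvariety of $V$, then $s^{-1}(Y)$ is defined inside $X\times Y$ by the $\dim V$ equations $y=s(x)$, which is exactly the right number. Moreover, if $M$ is a desingularization of $Y$, the same equations define inside $X\times M$ the natural candidate for a desingularization of $s^{-1}(Y)$.

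We use this observation to reprove the main general result of Benedetti, Filippini, Manivel and Tanturri \cite[Proposition 2.8]{BFMT}, together with the statement on singularities that underlies it \cite[Proposition 2.3]{BFMT}. They consider an invariant subvariety $Y$ of a representation, with rational singularities and resolved by a crepant Kempf collapsing. They show that the $Y$-degeneracy locus of a general section of a globally generated bundle is Gorenstein with canonical singularities, and that its canonical bundle extends to the ambient variety. Their constructions of Calabi--Yau and Fano varieties are based on this control of the canonical bundle.

We know of two earlier proofs. The original one puts all the sections in a family, desingularizes its total space, and passes to a general fiber through a base change theorem for higher direct images (\cite[Lemma 2.4]{BFMT}, credited there to Druel; compare \cite[Lemma 3]{Brion}). It then invokes the fact that rational Gorenstein singularities are canonical. In the sequel \cite{BFMT2}, the Gorenstein property and the canonical sheaf are obtained from an equivariant free resolution of $Y$ and the Generic Perfection Theorem. This applies to any Gorenstein $Y$, but for normality and canonical singularities it goes back to the first proof.

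Our proof of the main result needs neither the family of loci nor a free resolution. A single short exact sequence, used once for each equation, shows that the locus is reduced and normal and has rational singularities. Adjunction and duality then give a crepant resolution, so the singularities are canonical by definition. Since only one section is ever considered, we get a stronger statement: generality is replaced by a smoothness condition that can be tested on a given section.

The ingredients are classical. The equations $y=s(x)$ are a form of Serre's reduction to the diagonal, used for instance by Brion \cite[Lemma 1]{Brion} for intersections of Cohen--Macaulay varieties. Our Lemma \ref{cut} is a standard device in the deformation theory of rational singularities \cite{Riemenschneider,Elkik}, and an elementary case of Tor-independent base change. The adjunction computation is essentially that of \cite{BFMT}. For determinantal hypersurfaces, Bath and Musta\c{t}\u{a} \cite{BM} have compared the singularities of the locus and of its incidence variety with no generality assumption, even allowing the latter to be singular. What we add is the combination of these tools for an arbitrary collapsing. We do not revisit the tables of examples in \cite{BFMT}, nor the computer calculations of their invariants.

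\medskip
Section \ref{main} contains the statement and the complete proof of the main theorem. In Section \ref{general} we recover the remaining assertions of \cite[Proposition 2.3]{BFMT}, which concern arbitrary invariant subvarieties and are not needed for that proof. In Section \ref{applications} we compute the canonical bundle for three-forms in six variables and for Richardson orbits.

\section{Degeneracy loci as complete intersections}
\label{main}

In this section we fix the notation, mostly borrowed from \cite{BFMT}, and prove the main theorem. We treat the singularities first and the canonical bundle afterwards.

\subsection{Loci and collapsings}

We work over $\CC$. Let $X$ be a smooth variety, $G$ an algebraic group, and $\cE$ a principal $G$-bundle on $X$; it becomes trivial on an \'etale cover. We write $\cE_T$ for the associated bundle with fiber a $G$-variety $T$. Let $V$ be a $G$-module of dimension $n$, and $Y\subset V$ a closed $G$-stable subvariety. The \emph{degeneracy locus} of a section $s$ of $\cE_V$ is the scheme
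\[
D_Y(s)=s^{-1}(\cE_Y)\subset X.
\]
It may be reducible. It may also be empty, in which case our statements about it are vacuous.

Let $P\subset G$ be a parabolic subgroup, so that $G/P$ is a projective variety. A $P$-submodule $W\subset V$ defines a homogeneous subbundle $\cW$ of the trivial bundle $\cV=G/P\times V$. Projecting to $V$ gives a proper map $p_W:\cW\to Y$ onto a closed $G$-stable subvariety, called a \emph{Kempf collapsing}. The \emph{crepancy condition} is
\begin{equation}
\label{crepancy}
K_{G/P}\simeq\det\cW.
\end{equation}
Let $\theta:\cE_{G/P}\to X$ be the projection, and $Q_W$ the quotient of $\theta^*\cE_V$ associated to $\cV/\cW$. A section $s$ of $\cE_V$ induces a section $\tilde s$ of $Q_W$, and $\theta$ restricts to a proper surjection from its zero scheme,
\[
\theta':\zero(\tilde s)\longrightarrow D_Y(s).
\]

\begin{definition}
The section $s$ is \emph{transverse} if $\zero(\tilde s)$ is empty, or smooth of pure dimension $\dim X+\dim\cW-n$.
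\end{definition}

This is the expected dimension. If a finite-dimensional space of sections generates $\cE_V$, it also generates $Q_W$, so \emph{its general member is transverse} by Bertini's theorem.

A \emph{resolution} is a proper morphism with smooth source which restricts to an isomorphism between dense open subsets. Call a morphism $q:M\to N$ \emph{acyclic} if $\cO_N\to q_*\cO_M$ is an isomorphism and $\RRR^iq_*\cO_M=0$ for $i>0$. Recall that $N$ has \emph{rational singularities} if one of its resolutions, or equivalently each of them, is acyclic \cite[Section 5.1]{KM}.

\begin{theorem}
\label{thm}
Let $p_W:\cW\to Y$ be a Kempf collapsing and $s$ a transverse section of $\cE_V$, for instance a general section if $\cE_V$ is globally generated.
\begin{enumerate}
\item If $p_W$ is birational and $Y$ has rational singularities, then $D_Y(s)$ is normal with rational singularities, and $\theta'$ is a resolution.
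\item If \eqref{crepancy} holds, there is a line bundle $L$ on $X$, independent of $s$, such that $K_{\zero(\tilde s)}\simeq(\theta^*L)|_{\zero(\tilde s)}$.
\item If the hypotheses of both 1 and 2 hold, then $D_Y(s)$ is Gorenstein with canonical singularities, $K_{D_Y(s)}\simeq L|_{D_Y(s)}$, and $\theta'$ is crepant.
\end{enumerate}
\end{theorem}

\subsection{Cutting a resolution}

The first assertion can be checked on an \'etale cover of $X$, so we may assume that $\cE$ is trivial. Then $s$ is a morphism $X\to V$ and $D_Y(s)=s^{-1}(Y)$. The scheme $\zero(\tilde s)$ is the preimage of $\cW\subset G/P\times V$ under $(x,z)\mapsto(z,s(x))$, that is, the fiber product $X\times_V\cW$. Hence Theorem \ref{thm}.1 is the case $M=\cW$ of the following statement, in which the group plays no role.

\begin{proposition}
\label{local}
Let $p:M\to Y$ be an acyclic resolution of a closed subvariety of $V$, and $s:X\to V$ a morphism. Suppose that $Z=X\times_VM$ is smooth of pure dimension $d=\dim X+\dim Y-n$. Then $D=s^{-1}(Y)$ is normal, and the projection $\theta':Z\to D$ is an acyclic resolution.
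\end{proposition}

\begin{proof}
Choose linear coordinates on $V$, and consider on $X\times Y$ the functions
\[
f_i(x,y)=y_i-s_i(x),\qquad 1\le i\le n.
\]
Their zero scheme is a copy of $D$. If $q=\mathrm{id}_X\times p$, the zero scheme of the functions $q^*f_i$ is $Z$. So we have a Cartesian square
\[
\xymatrix@R=1.4pc{
Z\ar[r]\ar[d]_{\theta'} & X\times M\ar[d]^{q}\\
D\ar[r] & X\times Y,}
\]
in which $q$ is proper, and acyclic by flat base change.

Since $Z$ is smooth of codimension $n$, the differentials of the $q^*f_i$ are independent along $Z=q^{-1}(D)$. The locus where they are dependent therefore has a closed image in $X\times Y$, disjoint from $D$. Remove this image from $X\times Y$, and its preimage from $X\times M$. Now for every $k<n$ the scheme $\{q^*f_1=\dots=q^*f_k=0\}$ is smooth, and $q^*f_{k+1}$ is a non-zero-divisor on it, since its differential vanishes nowhere. Applying Lemma \ref{cut} below to $f_1,\dots,f_n$ in turn, we find that $\theta'$ is acyclic.

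In particular $\cO_D=\theta'_*\cO_Z$ with $Z$ smooth. So $D$ is reduced and normal, and each of its components is the image of exactly one component of $Z$. These components have dimension at least $d$, because $D$ is defined by $n$ equations in $X\times Y$. Hence $\theta'$ is generically finite on each component, and its degree is one since $\theta'_*\cO_Z=\cO_D$.
\end{proof}

\begin{lemma}
\label{cut}
Let $q:M\to N$ be an acyclic morphism, and $f$ a function on $N$ such that $q^*f$ is a non-zero-divisor on $M$. Then the restriction of $q$ from $M'=\{q^*f=0\}$ to $N'=\{f=0\}$ is acyclic.
\end{lemma}

\begin{proof}
Push forward the exact sequence $0\to\cO_M\xrightarrow{q^*f}\cO_M\to\cO_{M'}\to0$. Since $\RRR^1q_*\cO_M=0$, we get $q_*\cO_{M'}=\cO_N/f\cO_N=\cO_{N'}$. For $i>0$, the sheaf $\RRR^iq_*\cO_{M'}$ sits between $\RRR^iq_*\cO_M$ and $\RRR^{i+1}q_*\cO_M$, which both vanish.
\end{proof}

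\subsection{The canonical bundle}

\begin{proof}[Proof of Theorem \ref{thm}.2]
By \eqref{crepancy}, the $G$-equivariant line bundle
\[
\cA=K_{G/P}\otimes\det(\cV/\cW)
\]
is trivial as a line bundle. So $\chi=\HHH^0(G/P,\cA)$ is a one-dimensional $G$-module, and evaluation is an equivariant isomorphism $G/P\times\chi\simeq\cA$. Passing to associated bundles, it becomes $\theta^*\cE_\chi\simeq K_{\cE_{G/P}/X}\otimes\det Q_W$. The adjunction formula then reads
\[
K_{\zero(\tilde s)}\simeq(K_{\cE_{G/P}}\otimes\det Q_W)|_{\zero(\tilde s)}\simeq(\theta^*L)|_{\zero(\tilde s)},\qquad L=K_X\otimes\cE_\chi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}.3]
Write $Z=\zero(\tilde s)$, $D=D_Y(s)$ and $d=\dim Z$. Grothendieck duality for a proper morphism with smooth source \cite[Chapter VII]{RD} is the isomorphism
\[
\RRR\theta'_*K_Z[d]\simeq\RRR\mathcal{H}om(\RRR\theta'_*\cO_Z,\omega_D^\bullet),
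\]
where $\omega_D^\bullet$ is the dualizing complex. As $\theta'$ is acyclic, the right hand side is $\omega_D^\bullet$. The left hand side is $L|_D[d]$, by assertion 2 and the projection formula. Thus the dualizing complex is a shifted line bundle, which means that $D$ is Gorenstein, with $K_D\simeq L|_D$.

It follows that $K_Z\simeq\theta'^*K_D$, so the discrepancy divisor of $\theta'$ is the divisor of a rational function. This divisor is exceptional, so the function has no zeros or poles in codimension one on the normal scheme $D$. It is therefore a unit, and the discrepancy is zero. Hence $\theta'$ is crepant and $D$ has canonical singularities.
\end{proof}

This completes the proof of Theorem \ref{thm}.

\begin{remark}
\label{character}
The proof tells us what $L$ is. The restriction of $\chi$ to $P$ is the fiber of $\cA$ at the base point, namely $\det(\fg/\fp)^*\otimes\det(V/W)$, where $\fg$ and $\fp$ are the Lie algebras of $G$ and $P$.
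\end{remark}

\begin{remark}
\label{normal}
In the third assertion it suffices to assume that $Y$ is normal rather than with rational singularities. Indeed \eqref{crepancy} makes the canonical bundle of the total space $\cW$ trivial, and the higher direct images of the canonical bundle under a resolution vanish \cite{GR}.
\end{remark}

\begin{example}
Let $Y$ be the cone of singular $2\times2$ matrices, with its crepant collapsing over $\PP^1$. On $X=\CC^3$ consider $s=\left(\begin{smallmatrix}x&z\\z&y\end{smallmatrix}\right)$. The scheme $\zero(\tilde s)$, given by $ux+vz=uz+vy=0$ in $\CC^3\times\PP^1$, is a line bundle over $\PP^1$. So $s$ is transverse, and $\theta'$ is the minimal resolution of the cone $xy=z^2$. This section is not general, since a general one would miss the vertex of $Y$.

On the other hand, $s=\left(\begin{smallmatrix}1&0\\0&g\end{smallmatrix}\right)$ gives an arbitrary hypersurface $\{g=0\}$. Transversality therefore cannot be replaced by the sole requirement that $D_Y(s)$ have the expected dimension.
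\end{example}

\section{General sections}
\label{general}

In this section $Y\subset V$ is any closed $G$-stable subvariety. We prove the rest of \cite[Proposition 2.3]{BFMT}. Here we do let the section vary, as in the original argument, but no base change for direct images is required.

\begin{proposition}
\label{gen}
Let $H$ be a finite-dimensional space of sections generating $\cE_V$, and let $s\in H$ be general. Then:
\begin{enumerate}
\item $D_Y(s)$ is reduced of pure codimension $\codim_VY$, and its singular points are exactly the points of $D_{\Sing Y}(s)$;
\item if $Y$ is normal, or has rational singularities, the same is true of $D_Y(s)$;
\item for any birational Kempf collapsing onto $Y$, the map $\theta'$ is a resolution.
\end{enumerate}
\end{proposition}

\begin{proof}
Using finitely many \'etale charts, we may assume that $\cE$ is trivial. Put $D=D_Y(s)$ and $d=\dim X+\dim Y-n$. For any morphism $p:M\to V$, the scheme
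\[
I_M=\{(x,m,t)\in X\times M\times H:\ t(x)=p(m)\}
\]
is an affine bundle over $X\times M$, of relative dimension $\dim H-n$. Its fiber over $s$ is $X\times_VM$. By the theorem on fiber dimensions and generic smoothness,
\begin{equation}
\label{bertini}
\dim(X\times_VM)\le\dim X+\dim M-n
\end{equation}
for $s$ general, and if $M$ is a smooth variety, then $X\times_VM$ is empty or smooth of that pure dimension.

\emph{Rational singularities.} Take for $M$ a resolution of $Y$ and apply Proposition \ref{local}.

\emph{The singular locus.} By \eqref{bertini} for $M=Y$, and since $D$ is defined by $n$ equations in $X\times Y$, it has pure dimension $d$. Taking $M=Y\setminus\Sing Y$ shows that $D$ is smooth outside $D_{\Sing Y}(s)$. Conversely, if $D$ is smooth at $x$, the tangent space to $X\times Y$ at $(x,s(x))$ has dimension at most $d+n=\dim(X\times Y)$. So $Y$ is smooth at $s(x)$.

\emph{The resolution.} A birational $p_W$ is an isomorphism over the complement of a closed subset $B\subsetneq Y$. By \eqref{bertini} for $M=B$ and $M=p_W^{-1}(B)$, the preimages of $B$ in $D$ and in $\zero(\tilde s)$ have dimension less than $d$. Their complements are thus dense, and $\theta'$ is an isomorphism between them.

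\emph{Reducedness and normality.} We use Serre's criteria: a noetherian scheme is reduced (respectively, normal) if and only if its local ring at every singular point has depth at least one (respectively, two). We may assume that $Y$ is singular. The ideal of $\Sing Y$ in $\CC[Y]$ contains a non-zero element $a$, and a regular sequence $a,b$ if $Y$ is normal. Since $I_Y$ is flat over $Y$, we have on $I_Y$ the exact sequence
\[
0\to\cO\xrightarrow{a}\cO\to\cO/(a)\to0,
\]
and in the normal case also
\[
0\to\cO/(a)\xrightarrow{b}\cO/(a)\to\cO/(a,b)\to0.
\]
The terms on the right are flat over a dense open subset of $H$, so the sequences remain exact on the general fiber $D$. As $a\circ s$ and $b\circ s$ vanish at all singular points of $D$, this gives the required depth.
\end{proof}

\section{Three-forms and nilpotent orbits}
\label{applications}

In this section we specialize to the two families studied in \cite{BFMT}. In both cases the line bundle $L$ can be read off from the action of the scalars.

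\subsection{Three-forms in six variables}

Let $G=GL_6$, $V=\wedge^3\CC^6$ and $\cW=\cO(-1)\otimes\wedge^2\cQ$ on $\PP^5$, where $\cQ$ is the tautological quotient bundle. This bundle has rank ten and determinant $\cO(-6)$, so \eqref{crepancy} holds. Its image $Y$ consists of the forms $\omega=v\wedge\alpha$. Those for which $\alpha$ has rank four modulo $v$ make up an open orbit of $Y$, whose complement is the ten-dimensional cone over the Grassmannian of three-planes. On the open orbit, $\CC v$ is the kernel of $u\mapsto u\wedge\omega$, so $p_W$ is birational.

Kempf proved that if $G$ is connected, $W$ is a completely reducible $P$-module and $p_W$ is birational, then $Y$ has rational singularities \cite{Kempf}. This applies here, since $W$ is irreducible. Finally, a scalar matrix $t$ acts trivially on $\fg/\fp$, and by $t^3$ on the ten-dimensional space $V/W$. By Remark \ref{character} it acts on $\chi$ by $t^{30}$, so $\chi=\det^5$. Theorem \ref{thm} and Proposition \ref{gen} now give the following extension of \cite[Proposition 3.1]{BFMT}.

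\begin{proposition}
Let $E$ be a vector bundle of rank six on $X$, and $s$ a transverse section of $\wedge^3E$. Then $D_Y(s)$ is empty, or Gorenstein of codimension five with canonical singularities, and
\[
K_{D_Y(s)}\simeq(K_X\otimes(\det E)^5)|_{D_Y(s)}.
\]
If $\wedge^3E$ is globally generated, $s$ is general and $\dim X\le9$, then $D_Y(s)$ is smooth.
\end{proposition}

\subsection{Richardson orbits}

Let $G$ be connected and semisimple, and let $W=\fp^\perp\subset\fg$. Then $\cW=\Omega^1_{G/P}$ satisfies \eqref{crepancy}, and $Y$ is the closure of a Richardson orbit. To allow a twist by a line bundle $N$ on $X$, we use the group $G\times\CC^*$, the second factor acting on $\fg$ by scalars. The character $\chi$ is trivial on $G$, and has weight $\dim(\fg/\fp^\perp)=\dim P$ on $\CC^*$. For every transverse section $s$ of $\cE_\fg\otimes N$ we therefore get
\[
K_{\zero(\tilde s)}\simeq\theta^*(K_X\otimes N^{\dim P})|_{\zero(\tilde s)},
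\]
which is the formula of \cite[Section 4.2]{BFMT}. If moreover $p_W$ is birational and $Y$ is normal, then by Remark \ref{normal} the locus $D_Y(s)$ is Gorenstein with canonical singularities, and its canonical bundle is the restriction of $K_X\otimes N^{\dim P}$.

\end{document}
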